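# Beyond stable gonality: fast algorithms, a Courcelle theorem and a dichotomy via scramble number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Cornelissen and van der Wegen showed that three problems that are hard for treewidth are fixed-parameter tractable (FPT) for stable gonality, given an optimal morphism. Their stated running time is quadruply exponential. We solve these problems in time $2^{O(k^2\log k)}N^{O(1)}$, with no decomposition given. Here $k$ is the scramble number, a lower bound for both stable and divisorial gonality. We extend fixed-parameter tractability to all problems definable in monadic second-order logic with linear inequalities on degrees. We also prove a converse: among graph parameters with natural closure properties, the three problems are W[1]-hard for every parameter that does not bound the scramble number.

## 1. Introduction

Graphs are finite and loopless. They may have parallel edges and may be disconnected. An edge of weight $w(e)$ counts as $w(e)$ parallel edges whenever a graph parameter is evaluated. The input length is $N$. We consider three problems from [1].

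- **Minimum Maximum Outdegree (MMO).** Orient a weighted graph so that every weighted outdegree is at most $r$.
- **Undirected Flow with Lower Bounds (UFLB).** Orient a graph so that it has an $s$–$t$ flow $f$ of value $R$ with $\ell(e)\le f(e)\le c(e)$ on every edge. The weight of an edge is its capacity $c(e)$.
- **Capacitated Dominating Set (CDS).** In a simple graph, find a smallest set $D$ such that each vertex outside $D$ can be served by a neighbour in $D$, with each $v\in D$ serving at most $c(v)$ vertices.

### Previous results

The main theorem of [1] says that these problems are XNLP-complete for pathwidth, but FPT for the stable gonality $\operatorname{sgon}$ if an optimal morphism is given. The algorithms use *tree partitions of breadth $k$*. These partition the vertices into bags of size at most $k$, indexed by a tree. Edges run only within bags or between adjacent bags, with total weight at most $k$ between any two bags. The least such $k$ is the treebreadth $\operatorname{tb}$, also called weighted tree-partition-width. The algorithms solve integer programs with doubly exponentially many variables, and the time stated for the orientation algorithm is quadruply exponential in $k$.

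Bodlaender, Groenland and Jacob [2] removed the need for a given decomposition. Their approximation guarantees are $O(k^5)$ for tree-partition-width and $O(k^{15})$ for the weighted version. To my knowledge, [1] combined with [2] is the best previous result for these parameters. CDS and several orientation problems are also known to be XALP-complete for outerplanarity [3], and FPT on outer $k$-planar graphs with a given drawing [4].

Monadic second-order logic with local cardinality constraints on the *free* variables is in XP for treewidth [5]. Its linear version is FPT for neighbourhood diversity [6] and for vertex integrity [7].

### New results

Write $w(F)$ for the weight of an edge set $F$, and $w(A,B)$ for the weight of the edges between disjoint vertex sets. Let $\delta(A)$ be the set of edges leaving $A$, and put $\partial(A)=w(\delta(A))$.

A *scramble* [8] is a family of nonempty connected vertex sets, called *eggs*. It has *order greater than $k$* if both of the following hold:

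- No set of at most $k$ vertices meets every egg.
- There is no set $A$ with $\partial(A)\le k$ such that $A$ and its complement each contain an egg.

The *scramble number* $\operatorname{sn}(G)$ is the maximum order of a scramble. Write $\operatorname{gon}$ and $\operatorname{sdgon}$ for divisorial and stable divisorial gonality. As recalled in Section 2,
$$\operatorname{tw}\le \operatorname{sn}\le\min\{\operatorname{sgon},\operatorname{gon},\operatorname{sdgon},\operatorname{tb}\}.\tag{1}$$

**Theorem 1.** MMO, UFLB and CDS can be solved in time $2^{O(k^2\log k)}N^{O(1)}$, where $k=\operatorname{sn}(G)$. No decomposition is needed in the input, and all numbers may be written in binary.

By (1), the same bound holds for each of the three gonalities. This answers Open Problem 5 of [1], on divisorial gonality. The exponent is optimal up to the logarithm for UFLB in binary, unless Partition has a subexponential algorithm (Section 4).

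Let $\mathrm{MSO}_{\deg}$ be counting monadic second-order logic over vertices and edges, extended by linear inequalities between the degrees of a vertex in edge sets. These sets may be free *or quantified*. Section 5 gives the definition.

**Theorem 2.** There is a computable $f$ such that, given $G$, an $\mathrm{MSO}_{\deg}$ formula $\varphi(Y_1,\dots,Y_r)$ and additive integer costs, a minimum-cost satisfying tuple can be found, if one exists, in time $f(\operatorname{sn}(G),|\varphi|)\,N^{O(1)}$.

This is a multigraph Courcelle theorem of the kind sought in Open Problem 2 of [1]. It covers Target Set Selection. It also covers Defensive Alliance, which Open Problem 4 of [1] proposed as a candidate for remaining hard.

For the converse, call $H$ a *$q$-inflation* of $G$ if there is a map $\pi:V(H)\to V(G)$ with fibres of size at most $q$ such that
$$w_H(\pi^{-1}(u),\pi^{-1}(v))\le q\,w_G(u,v)\quad\text{for all }u\ne v.$$
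Edges inside a fibre are unrestricted. For example, the $q$-inflations of trees are the graphs of treebreadth at most $q$.

A graph parameter $p$ is *robust* if there is a computable nondecreasing $g$ such that:

- $p(H)\le g(p(G))$ if $H$ is a topological minor of $G$, or arises from $G$ by subdividing some edges once;
- $p(H)\le g(p(G)+q)$ if $H$ is a $q$-inflation of $G$.

Treewidth, pathwidth and treedepth are robust.

**Theorem 3.** Scramble number is robust. For every robust parameter $p$, one of the following holds.

1. $\operatorname{sn}$ is bounded by a function of $p$. Then MMO, UFLB, CDS and every fixed $\mathrm{MSO}_{\deg}$ problem can be solved in time $f(p)N^{O(1)}$ for some function $f$.
2. Each of MMO, UFLB and CDS is W[1]-hard parameterized by $p$, even with unary numbers.

The algorithms rest on a structural theorem about the screewidth $\operatorname{scw}$ of Cenek et al. [9], who proved $\operatorname{sn}\le\operatorname{scw}$.

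**Theorem 4.** Every graph satisfies $\operatorname{scw}(G)\le3\operatorname{sn}(G)^2$. The exponent $2$ is optimal.

On simple graphs, bounded scramble number is qualitatively equivalent to bounded tree-partition-width, as one can deduce from Ding and Oporowski [10]. So Theorem 1 improves the running time and lowers the parameter, and Theorem 2 enlarges the set of tractable problems. Theorem 3 shows that no robust parameter enlarges the tractable graph classes, unless FPT = W[1]. This is consistent with [4]: outer $k$-planarity is not robust, since it is unbounded on the graphs $K_{2,n}$.

## 2. Tools

A *tree-cut decomposition* of $G$ is a tree $T$ together with a partition of $V(G)$ into possibly empty bags $X_t$, $t\in V(T)$. Route each edge of $G$ along the path of $T$ between the bags of its ends. The *width* is the maximum of:

- the weight routed over an edge of $T$;
- $|X_t|$ plus the weight of the edges whose route has $t$ as an interior node.

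The *screewidth* $\operatorname{scw}(G)$ is the minimum width.

Harp, Jackson, Jensen and Speeter [8] proved that $\operatorname{tw}\le\operatorname{sn}\le\operatorname{gon}$. They also proved that $\operatorname{sn}$ is monotone under subgraphs and invariant under subdivision. Hence $\operatorname{sn}(G)\le\operatorname{sn}(H)$ for every refinement $H$ of $G$ (obtained by subdividing edges and adding leaves), and so $\operatorname{sn}\le\operatorname{sdgon}$.

A tree partition of breadth $k$ is a tree-cut decomposition of width at most $k$. The fibres of a degree-$k$ finite harmonic morphism from a refinement to a tree form such a partition of that refinement. Together with $\operatorname{sn}\le\operatorname{scw}$, this gives (1).

A *box* is a product of integer intervals.

**Lemma 5 (selection).** Suppose we are given:

- lists of pairs (vector in $\mathbb Z^r$, integer cost);
- vectors $g_j\in\mathbb Z^r$ with integer bounds $T_j\ge0$;
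- a box $B\subseteq\mathbb Z^r$.

Suppose all vector entries have absolute value at most $\Delta$. We must choose one pair from each list, and integers $0\le z_j\le T_j$, so that the sum of the chosen vectors plus $\sum_j z_jg_j$ lies in $B$. A cheapest choice can be found, or infeasibility detected, in time $(r\Delta+2)^{O(r^2)}$ times a polynomial in the input length.

*Proof.* We use the following result of Cslovjecsek et al. [11]. Consider an integer program with $n$ blocks of $t$ bounded variables, $s$ equations per block, $r$ linking equations and coefficients bounded by $\Delta$. It can be solved, in the strongly polynomial model, with $2^{O(rs^2)}(rs\Delta)^{O(r^2s+s^2)}(nt)^{1+o(1)}$ operations.

Give each list a block of $0/1$ variables summing to $1$. Give each $z_j$, and each of $r$ slack variables for $B$, its own block with a trivial equation. Unbounded sides of $B$ can be truncated, because the sum is bounded. Apply the result with $s=1$. ∎

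## 3. Decomposing graphs of small scramble number

A *hierarchy* of $G$ is a rooted tree whose nodes are nonempty vertex sets. Its root is $V(G)$, and the children of a node $U$ are disjoint proper subsets of $U$. It therefore has fewer than $2|V(G)|$ nodes. Let $X_U$ be the set of vertices of $U$ in no child, and let $F_U$ be the set of edges joining different children of $U$. It is a *$k$-hierarchy* if every node satisfies
$$|X_U|\le k,\qquad \partial(U)\le2k^2,\qquad |X_U|+w(F_U)\le k^2 .$$
The linear bound on $|X_U|$ is what gives the exponent in Theorem 1.

**Lemma 6.** Let $H$ be connected, let $k\ge1$, and let $\mu:V(H)\to\mathbb Z_{\ge0}$ have total mass $M$, where $1\le M\le2k^2$. In time $2^{O(k^2)}N^{O(1)}$ we can either correctly report that $\operatorname{sn}(H)>k$, or find a vertex set $X$ and an edge set $F$ with the following properties. We have $|X|\le k$ and $w(F)\le k(k-|X|)$, and every component $P$ of $H-X-F$ satisfies
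$$\mu(P)\le M/2\quad\text{and}\quad w(P,X)\le k.\tag{2}$$

*Proof.* Call $A\subseteq V(H)$ *small* if $\partial_H(A)\le k$ and $\mu(A)\le M/2$. Let $X$ be the set of vertices that lie in no small set. Small sets avoid $X$, so every subset of a small set satisfies (2).

Suppose $\operatorname{sn}(H)\le k$. Take as eggs all nonempty connected sets contained in no small set. Every cut of weight at most $k$ has a small side, and that side contains no egg. Since this scramble has order at most $k$, some set $S$ of at most $k$ vertices meets every egg. Each vertex of $X$ is an egg by itself, and no component of $H-S$ is an egg. Therefore
$$X\subseteq S,\qquad |S|\le k,\qquad\text{every component of }H-S\text{ satisfies (2).}\tag{3}$$

Now let $S$ be any set satisfying (3). For each $y\in S\setminus X$ choose a small set $A_y\ni y$, and put $F=\bigcup_y\delta_H(A_y)$. Then $w(F)\le k(k-|X|)$. Let $P$ be a component of $H-X-F$. If $P$ contains some $y\in S\setminus X$, then $P\subseteq A_y$. Otherwise $P$ lies in a component of $H-S$. In both cases (2) holds.

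It remains to compute these sets. A vertex $y$ lies in a small set exactly when a cut of weight at most $k$ separates it from some $Q\subseteq\operatorname{supp}\mu\setminus\{y\}$ with $\mu(Q)\ge M/2$. So at most $2^M$ minimum-cut computations per vertex give $X$ and the sets $A_y$.

Korhonen's algorithm [12] runs in time $2^{O(k)}N$. It either shows $\operatorname{tw}(H)>k$, and hence $\operatorname{sn}(H)>k$, or returns a tree decomposition of width at most $2k+1$. On this decomposition, the usual connectivity dynamic program finds a smallest $S\supseteq X$ whose removal leaves only components satisfying (2). A state records:

- which vertices of the bag lie in $S$;
- how the other bag vertices are partitioned by the components formed so far;
- for each such component, the sums of $\mu(v)$ and of $w(v,X)$ over its forgotten vertices.

A partial solution is discarded when one of these sums exceeds its bound in (2). There are $(k+1)^{O(k)}$ states per bag. If the optimum exceeds $k$, then (3) has no solution, and so $\operatorname{sn}(H)>k$. ∎

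**Proposition 7.** In time $2^{O(\operatorname{sn}(G)^2)}N^{O(1)}$ we can compute a $k$-hierarchy of $G$ for some $k\le\operatorname{sn}(G)$.

*Proof.* We use the balanced-splitting recursion of Robertson and Seymour [13], trying $k=1,2,\dots$ in turn. If $G$ is disconnected, make its components the children of the root.

Consider a connected node $U$ with $\partial(U)\le2k^2$. If $\partial(U)>0$, put $\mu(v)=w(v,V(G)\setminus U)$. Otherwise let $\mu$ be a unit mass on one vertex of $U$. Apply Lemma 6 to $G[U]$, and make the components $P$ of $G[U]-X-F$ the children of $U$.

Each child is a proper subset of $U$, because $\mu(P)<M$. We have $X_U=X$ and $F_U\subseteq F$, and $|X|+k(k-|X|)\le k^2$.

The edges from $P$ to $V(G)\setminus U$ weigh at most $k^2$, by (2). Every other edge leaving $P$ lies in $F$ or ends in $X$. These weigh at most $k^2$ if $X=\emptyset$, and at most $k(k-1)+k=k^2$ otherwise. Hence $\partial(P)\le2k^2$, and the recursion continues.

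An attempt fails only if $\operatorname{sn}(G)\ge\operatorname{sn}(G[U])>k$ for some $U$. ∎

**Proof of Theorem 4.** View a $k$-hierarchy as a tree-cut decomposition with bags $X_U$. The tree edge above $U$ carries $\delta(U)$. An edge whose route has $U$ as an interior node lies in $F_U\cup\delta(U)$. So the width is at most $3k^2$.

For optimality, take $k$ disjoint *clumps* of $k$ vertices each. Join any two vertices of a clump by $k^2$ parallel edges. Choose one vertex from each clump, and join the chosen vertices into a simple clique.

Suppose a scramble has order greater than $k$. Some egg avoids the clique, and so lies in a clump. Another egg avoids that clump. But only $k-1$ edges leave the clump, a contradiction. Thus $\operatorname{sn}\le k$.

In a decomposition of width less than $k^2$, each clump lies in a single bag. Choose a node $t$ such that each component of $T-t$ carries at most $k/2$ clumps. If $X_t$ contains at least $k/4$ clumps, the width is at least $k^2/4$. Otherwise more than $3k/4$ clumps lie outside $X_t$, and each is joined to more than $k/4$ clumps in other components of $T-t$. Hence $\operatorname{scw}\ge3k^2/32$. ∎

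## 4. Proof of Theorem 1

As in [1] and [14], we use dynamic programming and handle the many children of a node by an integer program. We first put all three problems into one form.

A *segment* is a set $\{a+zg: z=0,\dots,T\}\subseteq\mathbb Z^4$ with $g\in\{0,\pm1\}^4$. A *load problem* on a weighted simple graph consists of the following data.

- Each edge $e=uv$ has a set $\Lambda_e\subseteq\mathbb Z^2\times\mathbb Z^2$ of *labels*, given as a union of at most four segments. A label specifies a load on $u$ and a load on $v$. Its entries have absolute value at most $w(e)$.
- Each vertex has at most two *modes*. A mode is a box in $\mathbb Z^2$ together with a cost.

The task is to choose labels and modes of minimum total cost, so that the total load on each vertex lies in the box of its mode. Note that
$$|\Lambda_e|\le4(2w(e)+1)\le12^{w(e)}.$$

The three problems are load problems. The first two use only one load coordinate.

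- **MMO.** Take $\Lambda_e=\{(w(e),0),(0,w(e))\}$, and require every load to lie in $[0,r]$.
- **UFLB.** Take $\Lambda_e=\{(f,-f):\ell(e)\le|f|\le c(e)\}$. Require load $R$ at $s$, load $-R$ at $t$, and load $0$ elsewhere.
- **CDS.** An edge either gives no load, or gives $(1,0)$ to a serving end and $(0,1)$ to the served end. The modes of $v$ are $[0,c(v)]\times\{0\}$ at cost $1$, and $\{(0,1)\}$ at cost $0$.

Compute a $k$-hierarchy by Proposition 7. For a node $U$ and a labelling $\alpha$ of $\delta(U)$, let $C_U(\alpha)$ be the least cost of satisfying all vertices of $U$, by choosing their modes and the labels of the edges inside $U$. The answer is the single entry at the root. We compute the tables bottom-up.

At a node $U$, enumerate:

- the labelling $\alpha$ of $\delta(U)$;
- a labelling $\beta$ of $F_U$;
- a mode for each vertex of $X_U$;
- one segment for each edge inside $X_U$.

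There are at most $12^{3k^2}2^k4^{k^2}$ choices. Fix one.

For a child $P$, every edge of $\delta(P)$ either lies in $\delta(U)\cup F_U$ or joins $P$ to $X_U$. So each labelling $\gamma$ of the edges between $P$ and $X_U$ determines, together with $\alpha$ and $\beta$, an entry of $C_P$. Form a list for $P$ with one pair for each $\gamma$ whose entry is finite. The pair consists of the load that $\gamma$ puts on $X_U$, a vector in $\mathbb Z^{2|X_U|}$, and the value of that entry. The list has at most $12^{2k^2}$ pairs, and its vector entries are bounded by $2k^2$.

Each edge inside $X_U$ contributes a fixed load plus $z_jg_j$, where $z_j$ is the parameter of its segment. The edges of $\delta(U)$ contribute fixed loads. The remaining choices interact only through the total loads on $X_U$, which must lie in a box.

This is an instance of Lemma 5 with $r\le2k$ and $\Delta\le2k^2$. It is solved in time $2^{O(k^2\log k)}N^{O(1)}$. Adding the costs of the modes of $X_U$, and minimizing over the enumerated choices that share $\alpha$, gives $C_U(\alpha)$. ∎

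**The quadratic exponent.** Let $a_1,\dots,a_n$ be an instance of Partition. Take two disjoint paths on $\lceil\sqrt n\rceil$ vertices each, whose edges have $\ell=0$ and $c=\sum_i a_i$. Add $n$ distinct edges between the paths, the $i$th having $\ell=c=a_i$. Attach a new leaf $s$ to any vertex $t$ by an edge with $\ell=c=R=1$.

The paths can balance any demands that sum to zero. So this UFLB instance is feasible exactly when $\sum_i\pm a_i=0$ for some choice of signs. Its scramble number is at most its number of vertices, which is $O(\sqrt n)$. A bound of $2^{o(k^2)}N^{O(1)}$ in Theorem 1 would therefore solve Partition in time $2^{o(n)}N^{O(1)}$.

## 5. Proof of Theorem 2

### The logic

The input is a multigraph with every parallel edge listed and with a reference orientation. It may carry *colours*, which are subsets of $V\cup E$, and functions $b_1,\dots,b_s:V\to\mathbb Z$ written in binary.

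Formulas of $\mathrm{MSO}_{\deg}$ quantify over elements and subsets of $V\cup E$. They may use equality, membership, the colours (including $V$ and $E$), the head and tail relations, and tests $|Y|\equiv i\pmod m$. They may also use *degree atoms*
$$\sum_i\bigl(\alpha_i\deg^+_{Y_i}(v)+\beta_i\deg^-_{Y_i}(v)\bigr)+\sum_j\gamma_jb_j(v)\le\gamma_0 .$$
Here $\deg^+_Y(v)$ and $\deg^-_Y(v)$ count the edges of $Y$ with tail $v$ and head $v$, respectively. The integer coefficients are part of the formula. The cost of a tuple is $\sum_i\sum_{x\in Y_i}c_i(x)$, for input functions $c_i:V\cup E\to\mathbb Z$.

In a simple graph, $|N(v)\cap S|=\deg_Y^+(v)+\deg_{Y'}^-(v)$, where $Y$ and $Y'$ are the sets of edges with head and tail in $S$, respectively. So the following properties of $S$ are definable.

- *Defensive alliance:* $S\neq\emptyset$, and $|N(v)\cap S|+1\ge|N(v)\setminus S|$ for all $v\in S$.
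- *Target set with thresholds $b$:* for every $Z$ with $S\subseteq Z\subsetneq V$, some $v\notin Z$ has $|N(v)\cap Z|\ge b(v)$.

The second example counts inside a universally quantified set.

The proof adapts the Presburger tree automata of Seidl, Schwentick and Muscholl [15], adding integer data and costs.

### Step 1: encoding the graph as a tree

Compute a $k$-hierarchy and put $K=3k^2$. Subdivide each edge once for every interior node of its route, and put each new vertex in the bag of that node. If both ends of an edge lie in one bag, subdivide it once and put the new vertex in a new leaf below that bag.

Now every bag has at most $K$ vertices, and every edge joins adjacent bags. At most $K$ edges join a bag to its parent.

Each old edge has become a directed path. Represent it by the first edge of that path, which inherits its colours and costs. Mark the old vertices and these representatives with a new colour, and restrict all variables of $\varphi$ to that colour.

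The old head relation is MSO-definable, by following the path through the new vertices. So is the set $Y'$ of last edges of the paths represented by a set $Y$. The old value $\deg^-_Y(v)$ equals the new value $\deg^-_{Y'}(v)$, and $\deg^+_Y(v)$ is unchanged. So $\varphi$ translates effectively, and we may work in the subdivided graph.

Say that a node *owns* the vertices of its bag and the edges from its bag to the parent bag. Every element has exactly one owner, and each node owns at most $2K$ elements. Number these elements. The *letter* of a node records:

- how many vertices and edges it owns;
- for each owned edge, its direction and the numbers of its two ends;
- for each owned element, its colours and its membership in the free variables.

The alphabet is finite and depends only on $K$ and the formula. The *data* $\mathbf b(t)\in\mathbb Z^{Ks}$ of a node $t$ lists the values of the $b_j$ on its bag, padded with zeros.

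### Step 2: automata

An *automaton* has a finite state set $Q$ and a set of accepting states. For each letter $a$ and state $q$ it has a Presburger formula $\psi_{a,q}(\mathbf b,(n_p)_{p\in Q})$, that is, a first-order formula over $(\mathbb Z,+,\le,0,1)$. For each $a$, $\mathbf b$ and nonnegative $(n_p)$, exactly one of the $\psi_{a,q}$ must hold.

The automaton runs bottom-up. A node with letter $a$, data $\mathbf b$ and $n_p$ children in each state $p$ receives the state $q$ for which $\psi_{a,q}$ holds. The tree is accepted if its root receives an accepting state.

**Claim.** From $K$ and $\varphi$ one can compute an automaton that accepts the encoding of $(G,Y_1,\dots,Y_r)$ exactly when $G\models\varphi(Y_1,\dots,Y_r)$.

*Proof.* Replace element variables by singleton sets. Incidence is a special degree atom: for example, $v$ is the tail of $e$ exactly when $\deg^+_{\{e\}}(v)\ge1$. It therefore suffices to treat the following cases.

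*Cardinality atoms.* For $|Y|=1$ or $|Y|\equiv i\pmod m$, the state counts the elements of $Y$ owned in the subtree, truncated at $2$ or reduced modulo $m$.

*Inclusions.* For $Y\subseteq Z$, where $Z$ is a variable or a colour, the state records whether a violation occurs in the subtree.

*"Every vertex of $Z$ satisfies a given degree atom."* The state consists of the node's letter and a bit recording whether a violation occurs in the subtree. Every edge at a vertex $v$ of the bag is owned by the node or by a child. Hence each $\deg^\pm_Y(v)$ is a constant read from the node's letter, plus a fixed linear combination of the $n_p$. The transition is therefore Presburger-definable.

*Boolean operations.* For negation, complement the set of accepting states. For conjunction, take the product automaton. The counts for each factor are sums of counts for the product.

*Existential quantification over a set $Y$.* The new state of a node is the set of old states obtainable there by some choice of $Y$ in its subtree. Suppose $n_S$ children have new state $S\subseteq Q$. Different subtrees own disjoint elements, so their choices are independent. Hence $q$ is obtainable exactly when there are an extension $a'$ of the letter by membership bits for $Y$, and integers $m_{S,p}\ge0$ for $p\in S$, such that
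$$\sum_{p\in S}m_{S,p}=n_S\ \text{ for all }S,\qquad \psi_{a',q}\Bigl(\mathbf b,\bigl(\textstyle\sum_{S\ni p}m_{S,p}\bigr)_{p\in Q}\Bigr).$$
This is a Presburger condition. So is the statement that a given set of states is exactly the obtainable set. ∎

### Step 3: optimization

Presburger arithmetic has effective quantifier elimination. We may therefore write each $\psi_{a,q}$ as a disjunction of systems of linear inequalities and congruences. The number, sizes, coefficients and moduli of these systems are bounded by a computable function of $K$ and $|\varphi|$.

Let $C(t,q)$ be the least cost of assigning the elements owned in the subtree of $t$ to the free variables so that $t$ receives state $q$. To compute it, try every assignment of the elements owned by $t$, which fixes the letter $a$. Then try every system in $\psi_{a,q}$.

Substituting $\mathbf b(t)$ changes only the right-hand sides of the system. For a congruence modulo $m$, reduce its coefficients and right-hand side into $[0,m-1]$. It then becomes an equation with an extra term $-mz$, where $z$ lies between $0$ and the number of children.

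Each child $t'$ now selects a state $p$ with $C(t',p)<\infty$. It pays $C(t',p)$ and contributes the coefficient column of $n_p$. This is an instance of Lemma 5 with $r$ and $\Delta$ bounded in terms of $K$ and $|\varphi|$.

The optimum is the least $C(\text{root},q)$ over accepting states $q$. Backtracking gives an optimal tuple. ∎

## 6. Proof of Theorem 3

Scramble number is monotone under topological minors and invariant under subdivision [8]. If $H$ is a $q$-inflation of $G$, pulling back a tree-cut decomposition of $G$ multiplies its width by at most $q$. By Theorem 4,
$$\operatorname{sn}(H)\le q\operatorname{scw}(G)\le3q\operatorname{sn}(G)^2.$$
So scramble number is robust. The algorithms in case 1 follow from Theorems 1 and 2. It remains to prove hardness when $p$ does not bound $\operatorname{sn}$.

### 6.1 Four obstructions

The *$m$-fan* is a path on $m$ vertices plus an apex adjacent to all of them. The *$m$-thick star* and *$m$-thick path* are the star and path with $m$ edges, with each edge replaced by $m$ parallel edges.

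We use two standard facts about the *$m$-wall*. It has $m$ disjoint horizontal paths and $m$ disjoint vertical paths, and each horizontal path meets each vertical one. Graphs without an $m$-wall as a topological minor have treewidth bounded in terms of $m$ [16].

Ding and Oporowski [10] identified these families as the obstructions to bounded tree-partition-width. We prove the version we need, using their idea of an auxiliary graph of highly connected pairs (see also [2]).

**Lemma 8.** For every $m\ge2$ there is a $K$ such that every simple graph with $\operatorname{sn}>K$ has an $m$-fan, $m$-thick star, $m$-thick path or $m$-wall as a topological minor.

*Proof.* Suppose $G$ contains none of them. Then $\operatorname{tw}(G)\le\tau$ for some $\tau=\tau(m)$. Put $M=m^3+m$. Let $\Gamma$ be the graph on $V(G)$ that joins two vertices when $G$ has $M$ internally disjoint paths between them.

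*(a) Every component of $\Gamma$ has at most $s=m^m$ vertices.* Otherwise $\Gamma$ contains a star or path $T$ with $m$ edges. For each edge $uv$ of $T$, take a family of $m^3$ internally disjoint $u$–$v$ paths whose interiors avoid $V(T)$.

The interior of any one of these paths meets fewer than $m$ paths of any other family. Indeed, if it met $m$ of the $u$–$v$ paths, their initial segments from $u$ would form a subdivided $m$-fan with it.

Now greedily choose $m$ paths from each family, each time discarding all paths that meet the interior of the chosen one. There are $m^2$ choices, and each removes fewer than $m$ paths from any family. So the process succeeds and gives a subdivided $m$-thick star or path, a contradiction.

*(b) If $X$ is a component of $\Gamma$ and $C$ is a component of $G-X$, then $\partial(C)\le sM^m$.* Fix $v\in X$, and take a minimal tree in $G[C]$ containing $N(v)\cap C$. Its leaves are neighbours of $v$. Its degrees are less than $M$, since a vertex of degree at least $M$ would be adjacent to $v$ in $\Gamma$.

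Call a vertex of the tree *important* if it is a neighbour of $v$ or has degree at least $3$. A path in the tree with $m$ important vertices gives a subdivided $m$-fan with apex $v$. So there are at most $M^m$ important vertices, and $|N(v)\cap C|\le M^m$.

*(c) Conclusion.* Put $K=(\tau+1)sM^m$, and suppose a scramble has order greater than $K$. Let $B$ be any nonempty set of at most $\tau+1$ vertices. By (a), some egg avoids all components $X$ of $\Gamma$ that meet $B$. For each such $X$, let $C_X$ be the component of $G-X$ containing this egg. Let $R_B$ be the component of $G[\bigcap_X C_X]$ containing the egg.

Then $R_B$ avoids $B$, and $\partial(R_B)\le K$ by (b). Since $R_B$ contains an egg, it must meet every egg. Hence the connected sets $R_B$ pairwise intersect.

By the Helly property of subtrees, some bag $B$ of a tree decomposition of width at most $\tau$ meets all these sets. This contradicts $B\cap R_B=\emptyset$. ∎

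From now on let $p$ be robust, and suppose $\operatorname{sn}$ is unbounded on a class on which $p$ is bounded. Subdividing every edge once makes these graphs simple and preserves both properties. By Lemma 8, **$p$ is bounded on arbitrarily large members of one of the four families.**

### 6.2 A hard intermediate problem

The problem **Signs** asks, for an integer matrix $A$ given in unary, whether $A\sigma=0$ for some vector $\sigma$ with entries $\pm1$. Let $I(A)$ be the bipartite multigraph with $|A_{vx}|$ edges between row $v$ and column $x$. Let $\kappa(A)$ be the maximum number of nonzero entries in a column. We always delete zero columns.

**Lemma 9.** Signs is W[1]-hard parameterized by $p(I(A))+\kappa(A)$.

*Proof.* First we show that Signs is W[1]-hard parameterized by the number $d$ of rows. This is a variant of the known hardness of unary multidimensional subset sum (see [17]).

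Take an instance of the W[1]-hard problem Multicoloured Clique, with classes $V_1,\dots,V_q$ and vertices numbered by distinct positive integers. Use one coordinate for each class $i$, each unordered pair $\{i,j\}$ and each ordered pair $(i,j)$, where $i\neq j$. Define the following vectors, with all other entries zero.

- A vertex $u\in V_i$ has $1$ at $i$, and $u$ at each $(i,j)$.
- An edge $uv$ with $u\in V_i$ and $v\in V_j$ has $1$ at $\{i,j\}$, $-u$ at $(i,j)$ and $-v$ at $(j,i)$.

Call these vectors $a_1,\dots,a_n$. Let $b$ be $1$ on classes and unordered pairs, and $0$ elsewhere. A subfamily sums to $b$ exactly when it consists of the vertices and edges of a multicoloured clique.

Put $a_0=\sum_{i\ge1}a_i-2b$. By symmetry we may assume $\sigma_0=1$. Then
$$\sum_{i=0}^n\sigma_ia_i=0\tag{4}$$
holds exactly when the $a_i$ with $i\ge1$ and $\sigma_i=1$ sum to $b$. Here $d=O(q^2)$.

Let $L=\sum_i\|a_i\|_1$. We now distinguish the four families.

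*Thick stars.* Let $A$ have columns $a_i$. Map the rows to the centre and the columns to distinct leaves. Then $I(A)$ is a $d$-inflation of every large enough thick star, and $\kappa\le d$.

*Fans.* Replace each column $a_i$ by $\|a_i\|_1$ signed unit vectors that sum to $a_i$. Force their signs to agree by a chain of new rows $\sigma-\sigma'=0$. Without the $d$ original rows, $I(A)$ is a disjoint union of paths. Each vertex of these paths has at most one edge to the original rows. So $I(A)$ is a $d$-inflation of every large enough fan, and $\kappa\le3$.

*Thick paths.* For $0\le i<n$ and $1\le j\le d$, let $s_{ij}$ stand for the sum of $2L$ new sign variables. It can take every even value in $[-2L,2L]$. Put $s_{-1,j}=s_{n,j}=0$, and use the rows
$$s_{i-1,j}+2a_{ij}\sigma_i-s_{ij}=0\qquad(0\le i\le n,\ 1\le j\le d).$$
These say that $s_{ij}$ is twice a partial sum in (4), so the system is solvable exactly when (4) is.

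Each new variable has degree $2$ in $I(A)$. Suppress these vertices, and put $\sigma_i$ and the rows $(i,j)$ into the $i$th fibre. The result is a $(d+1)$-inflation of every large enough thick path. The graph $I(A)$ arises from it by subdividing some edges once, and $\kappa\le\max(d,2)$.

*Walls.* Here we reduce from the NP-complete problem Not-All-Equal 3-SAT. Give each occurrence of a variable its own sign, and chain the occurrences of a variable by rows $\sigma-\sigma'=0$. For each clause add a row $\pm\sigma\pm\sigma'\pm\sigma''+\eta=0$, where the signs are those of the literals and $\eta$ is a new sign variable. This row can be satisfied exactly when the three literals are not all equal. The graph $I(A)$ has maximum degree at most $4$, and $\kappa\le3$.

In a large wall, give each vertex $i$ of $I(A)$ its own horizontal path $P_i$ and a vertex $h_i\in P_i$. Give each edge $e=ij$ its own vertical path $Q_e$. Route $e$ along an $h_i$–$h_j$ path in $P_i\cup Q_e\cup P_j$. Every vertex or edge of the wall lies on at most $5$ routes. So a subdivision of $I(A)$ is a $6$-inflation of the wall. Thus Signs is NP-hard at a constant parameter value, and in particular W[1]-hard.

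In each case the reduction takes polynomial time. The graph $I(A)$ arises from a graph of bounded $p$ by at most two of the operations in the definition of robustness. Hence $p(I(A))+\kappa(A)$ is bounded by a computable function of $d$, and by a constant in the wall case. ∎

### 6.3 From Signs to the three problems

We give three polynomial-time reductions with unary numbers. Each output graph is an inflation of $I(A)$, by a factor depending only on $\kappa(A)$, possibly with some edges subdivided once. By robustness and Lemma 9, this proves Theorem 3.

Put $D_v=\sum_x|A_{vx}|$ and $D_x=\sum_v|A_{vx}|$. For a sign $\varepsilon$, define
$$\lambda_v^\varepsilon(\sigma)=\sum_{x:\ \operatorname{sign}(\sigma_xA_{vx})=\varepsilon}|A_{vx}|.$$
The numbers $\lambda_v^+$ and $\lambda_v^-$ have sum $D_v$ and difference $(A\sigma)_v$. Hence
$$A\sigma=0\iff\lambda^\varepsilon_v(\sigma)\le\lfloor D_v/2\rfloor\ \text{ for all }v,\varepsilon.\tag{5}$$

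**MMO.** For each row $v$, create vertices $v^+,v^-$ with outdegree bound $\lfloor D_v/2\rfloor$. For each column $x$, create vertices $x^+,x^-$ with bound $D_x$, joined by an edge of weight $D_x$. For each $A_{vx}\ne0$ and each sign $\rho$, join $x^\rho$ to $v^{\operatorname{sign}(\rho A_{vx})}$ by an *incidence edge* of weight $|A_{vx}|$.

Given a feasible orientation, define $\sigma_x$ by letting $x^{\sigma_x}$ be the tail of the edge $x^+x^-$. That vertex has reached its bound, so all its incidence edges point into it. The outdegree of $v^\varepsilon$ is therefore at least $\lambda_v^\varepsilon(\sigma)$, and (5) gives $A\sigma=0$.

Conversely, given a solution $\sigma$, orient $x^+x^-$ out of $x^{\sigma_x}$. Orient the incidence edges into $x^{\sigma_x}$ and out of $x^{-\sigma_x}$. All bounds hold, by (5).

To make the bounds uniform, let $r$ be one more than the largest bound. Join each vertex with bound $\beta$ to its own new triangle, by an edge of weight $r-\beta$. Give the triangle edges weight $r$. The triangle must be oriented cyclically, which forces the joining edge to point towards it. The resulting graph is an $8$-inflation of $I(A)$.

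**CDS.** Use the same vertices $v^\pm$ and $x^\pm$, with the following changes.

- Replace each incidence edge of weight $a$ by $a$ paths of length two. Call their middle vertices *clients*.
- Join $x^+$ and $x^-$ by a single edge, and give them two new common neighbours of degree two.
- Give each $v^\varepsilon$ two new leaves.

The vertices $x^\pm$ have capacity $D_x+3$, and the vertices $v^\pm$ have capacity $\lfloor D_v/2\rfloor+2$. All other capacities are $1$. The budget is the number of columns plus twice the number of rows.

A dominating set must meet each four-vertex column gadget, and each set formed by a vertex $v^\varepsilon$ and its leaves. These sets are disjoint, so within the budget it has exactly one vertex in each and no other vertex. It must then contain every $v^\varepsilon$, and exactly one of $x^+,x^-$ for every $x$.

Let $x^{\sigma_x}$ be the omitted vertex. Its clients must be served by the row vertices. So $v^\varepsilon$ serves at least $\lambda_v^\varepsilon(\sigma)+2$ vertices, and (5) gives $A\sigma=0$.

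Conversely, given a solution $\sigma$, choose all $v^\varepsilon$ and all $x^{-\sigma_x}$. Each $x^{-\sigma_x}$ serves its $D_x$ clients and the other three vertices of its gadget. By (5), the row vertices can serve the rest. The graph arises from a $6$-inflation of $I(A)$ by subdividing some edges once.

**UFLB.** Every edge will have lower bound equal to its capacity, which we call its weight. Put $W=2\max|A_{vx}|$, and create vertices $v^+,v^-$ for each row $v$.

For a column $x$ with nonzero entries in rows $v_1,\dots,v_m$, create a cycle $z_0z_1\cdots z_{2m}z_0$. The edge $z_{2i-1}z_{2i}$ has weight $W+A_{v_ix}$, and the other cycle edges have weight $W$. Join $z_{2i-1}$ to $v_i^+$, and $z_{2i}$ to $v_i^-$, by edges of weight $|A_{v_ix}|$.

At each cycle vertex, the two cycle edges together weigh more than the third edge, if there is one. So in a circulation each cycle is consistently directed. Let $\sigma_x=1$ if it is directed by increasing index, and $\sigma_x=-1$ otherwise.

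Conservation on the cycle holds exactly when it takes the signed amount $\sigma_xA_{v_ix}$ from $v_i^+$ and delivers that amount to $v_i^-$, for every $i$. Conservation at the vertices $v^\pm$ then holds exactly when $A\sigma=0$. Thus a circulation exists if and only if the Signs instance is solvable.

Finally, attach a new leaf $s$ to one row vertex $t$ by an edge of weight $1$, and put $R=1$. An $s$–$t$ flow of value $1$ consists of this edge together with a circulation in the rest of the graph. The graph is a $(2\kappa(A)+1)$-inflation of $I(A)$. This completes the proof of Theorem 3. ∎
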